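\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\df}{def}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Quaternion Orders and Connected Sphere Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the maximal $\ddagger$-orders of definite rational quaternion algebras whose sphere arrangements are tangential and tangency-connected, with no Euclidean hypothesis. Up to conformal equivalence there are exactly $26$ such arrangements, of which ten were known. We also prove that only finitely many tangential arrangements are connected as point sets, and that this is a strictly weaker condition.
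\end{abstract}

\maketitle

\section{Introduction:}

Much of the arithmetic of the Apollonian circle packing comes from a larger picture. The images of the real line under $SL(2,\ZZ[i])$, which appear in Schmidt's work on complex continued fractions \cite{Schmidt}, form a dense collection of circles that never cross. Up to similarity, this collection contains every primitive integral Apollonian packing \cite{GLMWY}. Stange \cite{Stange} studied the same orbit for the ring of integers of any imaginary quadratic field, and proved that it is connected exactly when the ring is Euclidean.

Looking for crystallographic packings in the sense of Kontorovich and Nakamura \cite{KN}, Sheydvasser \cite{She19} carried this construction to $\RR^3$. Let $H$ be a definite rational quaternion algebra with an orthogonal involution $\ddagger$, and let $H^+$ be its three-dimensional fixed space. A \emph{$\ddagger$-order} is an order $\OO$ stable under $\ddagger$. The group
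\[
SL^\ddagger(2,\OO)=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\ \middle|\ a,b,c,d\in\OO,\ ab^\ddagger,cd^\ddagger\in H^+,\ ad^\ddagger-bc^\ddagger=1\right\}
\]
acts on $(H^+\otimes\RR)\cup\{\infty\}$ by M\"obius transformations.

\begin{definition}
Let $j\in H^+$ be non-zero of trace zero, and let $S_j$ be the plane through $0$ orthogonal to $j$. We write $\cS_{\OO,j}$ for the orbit of $S_j$ under $SL^\ddagger(2,\OO)$, ignoring orientations. It is \emph{tangential} if distinct spheres in it share at most one point, \emph{tangency-connected} if any two of its spheres are joined by a finite chain of tangencies, and \emph{connected} if the union of its spheres is connected.
\end{definition}

The problem posed in \cite{She19} is to find the maximal $\ddagger$-orders for which $\cS_{\OO,j}$ is integral, tangential, dense and connected. The main theorem there gives a list of ten collections, under two restrictions. Connectedness is strengthened to tangency-connectedness, and the quadratic order $\OO\cap S_j$ (the intersection of $\OO$ with $\CC$) is assumed to be Euclidean. Later work classified the orders with a twisted Euclidean algorithm \cite{She21}. Litman and Sheydvasser \cite{LS} studied the density of the associated packings, again assuming a Euclidean intersection. Without that assumption, even finiteness does not seem to have been known.

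Here we remove the Euclidean hypothesis and give the complete list. The analog of Stange's theorem turns out to be false: in fourteen of the tangency-connected examples $\OO\cap S_j$ is not Euclidean, and its class number can be as large as $4$. We then remove both restrictions and prove finiteness.

\section{Summary of Main Results:}

Put $\Lambda=\OO\cap H^+$ and $R=\OO\cap S_j$. We use two invariants. The ring $R$ has discriminant $-D$, and the lattice $\Lambda$ has Gram determinant $2N$ for the form $\tr(x\overline y)$.

Conversely, suppose that $N$ is square-free and that
\begin{equation}\label{triple}
D\Delta-T^2=4N,\qquad D,\Delta\equiv0,3\bmod4,\qquad 0\le T\le D/2.
\end{equation}
With $i^2=-D$, $j^2=-ND$ and $\ddagger$ fixing $i$ and $j$, we set
\begin{equation}\label{order}
\omega=\frac{D+i}{2},\qquad \tau=\frac{\Delta}{2}+\frac{Ti+2j}{2D},\qquad
\OO(N,D,T)=\ZZ\oplus\ZZ\omega\oplus\ZZ\tau\oplus\ZZ\omega\tau .
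\end{equation}
Isomorphisms of pairs $(\OO,j)$ are required to respect $\ddagger$ and the line $\QQ j$.

\begin{theorem}\label{Main}
Let $\OO$ be any maximal $\ddagger$-order of a definite rational quaternion algebra, and let $j\in H^+$ be any non-zero element of trace zero. Then $\cS_{\OO,j}$ is dense, and is integral after scaling. It is tangential and tangency-connected if and only if $(\OO,j)$ is isomorphic to $(\OO(N,D,T),j)$ for one of the entries below, where $H\cong\left(\frac{-m,-n}{\QQ}\right)$.
\[
\begin{array}{l|c|l}
(N,D)&T&(m,n)\\ \hline
(3,3)^*&0&(3,1)\\
(5,3)^*&1&(3,15)\\
(6,3)^*&0&(3,2)\\
(6,4)^*&2&(1,6)\\
(7,4)^*&0,2&(1,7)\\
(10,4)^*&2&(1,10)\\
(7,7)^*&0&(7,1)\\
(10,7)&3&(7,70)\\
(13,7)&2&(7,91)\\
(10,8)^*&4&(2,5)\\
(13,8)^*&2&(2,26)\\
(13,11)^*&5&(11,143)\\
(15,12)&6&(3,5)
\end{array}
\qquad\qquad
\begin{array}{l|c|l}
(N,D)&T&(m,n)\\ \hline
(17,12)&4&(3,51)\\
(15,15)&0&(15,1)\\
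(21,15)&6&(15,35)\\
(19,16)&6&(1,19)\\
(22,19)&8&(19,418)\\
(30,20)&10&(5,6)\\
(37,23)&6&(23,851)\\
(30,24)&12&(6,5)\\
(33,24)&6&(6,22)\\
(33,28)&8&(7,231)\\
(37,31)&10&(31,1147)\\
(46,40)&16&(10,115)\\
(70,56)&28&(14,5)
\end{array}
\]
Two of these collections are conformally equivalent if and only if they have the same $(N,D)$.
\end{theorem}

The starred entries are those of \cite{She19}. The entries $(10,7)$ and $(13,7)$ also have Euclidean intersection. They come from orders containing $(2i+j)/7\in\left(\frac{-7,-70}{\QQ}\right)$ and $(i+j)/7\in\left(\frac{-7,-91}{\QQ}\right)$, which belong to a family missing from the tables in the arXiv versions of \cite{She19,LS}. If, as in \cite{She19}, one asks that $j$ be an element of $\OO$ of square-free norm, then only $(19,16)$ is lost.

Our second result concerns connectedness in the ordinary sense.

\begin{theorem}\label{Connected}
Consider the pairs $(\OO,j)$ as in Theorem \ref{Main} for which $\cS_{\OO,j}$ is tangential.
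\begin{enumerate}
\item The collection $\cS_{\OO,j}$ is connected for only finitely many isomorphism classes of pairs.
\item If $N$ is square-free and $(N,D)\neq(21,12),(69,60)$, then $\cS_{\OO,j}$ is connected if and only if it is tangency-connected.
\item Among pairs with $R$ Euclidean, exactly one gives a collection that is connected but not tangency-connected, namely
\[
\ZZ\oplus\ZZ\tfrac{1+i}{2}\oplus\ZZ j\oplus\ZZ\tfrac{3j+ij}{6}\subset\left(\tfrac{-3,-3}{\QQ}\right).
\]
\end{enumerate}
\end{theorem}

Thus either restriction of \cite{She19} can be dropped with a complete classification. When both are dropped, we prove finiteness but do not obtain the exact list. We leave undecided whether the collection is connected for the two pairs in (2), and for finitely many pairs with $N$ not square-free and $N<5D$.

We prove disconnectedness mostly with ghost spheres, which go back to Stange's ghost circles and were used in \cite{She19}. The new step is to construct them for arbitrary $R$ from an elementary additive condition. Like Martin \cite{Martin} in the case of circles, we treat the collection as a set of lattice points on a hyperboloid. We prove connectedness by a descent with balls of varying radii, as in the reduction theory of Bianchi groups \cite{Swan}. The finite checks need only a calculator.

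\section{Notation:}

\begin{tabular}{ll}
$q(x)=|x|^2$ & the reduced norm, and later its extension to inversive coordinates.\\
$(x,y)$ & the bilinear form $q(x+y)-q(x)-q(y)$.\\
$\Lambda^*$ & the dual of a lattice $\Lambda$ for this form.\\
$\Gamma,\ \cS$ & the group $SL^\ddagger(2,\OO)$ and the collection $\cS_{\OO,j}$.\\
$H^-$ & the line on which $\ddagger$ acts by $-1$.\\
$d_0$ & the square-free part of the norm of a non-zero element of $H^-$.\\
$P$ & the product of the primes dividing $\disc(H)$ but not $d_0$.\\
$v,\ \alpha$ & a generator of $\Lambda^*\cap\QQ j$, and its norm $q(v)=D/4N$.\\
$h$ & the number $\sqrt{N/D}$, so that $4\alpha=h^{-2}$.
\end{tabular}

\medskip
We call $(v,z)$ the \emph{level} of $z$. The planes of integer level are the translates of $S_j$ by $\Lambda$, and they are spaced $h$ apart.

\section{The Lattice of Inversive Coordinates:}

By \cite[Theorem 1.1]{She17}, a $\ddagger$-order is maximal if and only if its reduced discriminant is $d=d_0P$. In particular $\OO$ is hereditary. We use standard facts about such orders from \cite{Voight}.

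\begin{lemma}\label{Disc}
We have $N=d_0P^2$. If $p\nmid P$, then $\Lambda$ generates $\OO_p$. If $p\mid P$, then $R_p$ is maximal and $p\mid D$. Every element of $\Lambda^*$ of integral norm lies in $\Lambda$.
\end{lemma}

\begin{proof}
Let $k$ generate $\OO^*\cap H^-$. Since $\Lambda=\OO\cap k^\perp$, we have $N=d^2q(k)$. As $x^\ddagger=k\overline xk^{-1}$, the ideal $k\OO_p$ is two-sided, and so is a power of the radical $\mathfrak P$ of $\OO_p$. If $p\nmid d$, it follows that $k$ is a unit. If $p\mid d$, then $\OO_p^*=\mathfrak P^{-1}$ and $\mathfrak P^2=p\OO_p$, so $q(k)$ has valuation $0$ or $-1$. Hence $q(k)=1/d_0$.

If $1,x,y$ is a basis of $\Lambda$, then $1,x,y,xy$ is a basis of an order of reduced discriminant $q(xy-yx)=N$. This order agrees with $\OO$ away from $P$.

If $p\mid P$, then $\OO_p$ consists of all elements of integral norm in a division algebra, so $R_p$ and $\Lambda_p$ are maximal. If we had $p\nmid D$, then $R_p$ would split off with a complement of norm divisible by $p^2$, contradicting maximality. Finally, if $\Lambda$ has index $p$ in a lattice on which $q$ is integral, then $p^2\mid N$. So $p\mid P$, which we have just excluded.
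\end{proof}

Thus $N$ is square-free exactly when $P=1$. In that case $\Lambda=R\oplus\ZZ\tau$ with $\tau$ of level one. Let $-\Delta$ be the discriminant of $\ZZ[\tau]$. After changing $\tau$ by an element of $R$, and changing the signs of $i$ and $j$ if necessary, we obtain \eqref{triple} and \eqref{order}. Conversely, $\OO(N,D,T)$ is a $\ddagger$-order of reduced discriminant $N=d_0$, so it is maximal.

Let $L=\ZZ^2\oplus\Lambda$, with $q(\kappa,\kappa',\xi)=q(\xi)-\kappa\kappa'$, and let $A=L^*/L=\Lambda^*/\Lambda$. A vector $w=(\kappa,\kappa',\xi)$ of positive norm describes the sphere
\[
\kappa q(z)-(\xi,z)+\kappa'=0,
\]
with center $\xi/\kappa$ and radius $\sqrt{q(w)}/|\kappa|$. We identify $v$ with $(0,0,v)$, which describes $S_j$. As shown in \cite{She19}, $SL^\ddagger(2,H)$ is the spin group of $q$, acting on $M_w=\left(\begin{smallmatrix}\kappa'&\xi\\ \overline\xi&\kappa\end{smallmatrix}\right)$ by $\gamma M_w\overline\gamma^T$. Hence $\Gamma$ preserves $L$ and $L^*$, and all bends in $\cS$ lie in $2h\ZZ$. Since $\Gamma$ is a lattice in this spin group, its limit set is the whole boundary, and $\cS$ is dense.

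Spheres $w,w'$ are disjoint if and only if $(w,w')^2>4q(w)q(w')$. Two distinct spheres of norm $\alpha$ cross if and only if $0<q(w-w')<4\alpha$, and they are tangent if and only if one of $w\pm w'$ is isotropic. By Lemma \ref{Disc}, \emph{isotropic vectors of $L^*$ lie in $L$}.

A \emph{cusp} is a point of $H^+\cup\{\infty\}$. We identify $\infty$ with $(0,1,0)$, and $z$ with the primitive vector of $L$ that is a positive multiple of $(1,q(z),z)$. For cusps $e,f$ put $m(e,f)=-(e,f)$. Every cusp $e$ is primitive in $L^*$, so we may write $L=\ZZ^2\oplus\Lambda_e$ with $e=(0,1,0)$. We call these coordinates the \emph{view from $e$}. In them $|\kappa(w)|=|(w,e)|$, and
\begin{equation}\label{dist}
m(f,f')=m(e,f)\,m(e,f')\,|f-f'|^2,\qquad
|(w,f)|=|(w,e)|\,m(e,f)\,\bigl||f-z_0|^2-\rho^2\bigr|,
\end{equation}
where $w$ has center $z_0$ and radius $\rho$. The cusps $f$ with $m(e,f)=1$ are the points of $\Lambda_e$.

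\begin{lemma}\label{Action}
\leavevmode
\begin{enumerate}
\item In the view from any cusp $e$, the group $\Gamma$ contains the translations by $\Lambda_e$.
\item If $p\nmid P$, then $\Gamma$ acts trivially on $A_p$.
\item Let $p\mid P$ and $u\in\OO_p^\times$. Let $a_u\in A$ agree with $v_u=uvu^\ddagger/q(u)$ at $p$, and with $v$ elsewhere. Then $\Gamma v$ contains every $w\in a_u$ with $q(w)=\alpha$ and $\kappa(w)=1$. On these vectors, $q(w-v)$ takes every value in its class modulo $\ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $M_w'=\left(\begin{smallmatrix}\kappa&-\xi\\ -\overline\xi&\kappa'\end{smallmatrix}\right)$. Since $M_wM_w'=-q(w)$, the spin group acts on products $M_wM'_{w'}$ by conjugation. For $\lambda\in\Lambda_e$ the matrix $1+M_\lambda M_e'$ has entries in $\OO$. Moving $e$ to $\infty$ shows that it lies in $SL^\ddagger(2,H)$ and is the required translation.

(2) Let $\xi\in\Lambda^*$. Modulo $\OO_p$ we have $\overline\xi\equiv-\xi$, and $\xi\overline x=(\xi,x)-x\overline\xi\equiv x^\ddagger\xi$ for $x\in\Lambda$. The congruence $\xi\overline x\equiv x^\ddagger\xi$ passes to sums and products, so it holds for all $x\in\OO_p$. The last coordinate of $\gamma(0,0,\xi)$ is therefore
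$a\xi\overline d+b\overline\xi\,\overline c\equiv(ad^\ddagger-bc^\ddagger)\xi=\xi$.

(3) At any prime $\ell$, a lower triangular unipotent matrix moves a primitive vector $(0,0,\xi)$ to one with $\kappa=1$, without changing its class. Translations are transitive on the vectors with $\kappa=1$ of given norm and class. At $p$, we first apply $\mathrm{diag}(u,(u^\ddagger)^{-1})$, which sends $v$ to $v_u$. So $w=g_\ell v$ with $g_\ell\in SL^\ddagger(2,\OO_\ell)$ for all $\ell$. Likewise $w=gv$ with $g\in SL^\ddagger(2,H)$. The stabilizer of $v$ is $SL(2,\QQ R)$, and strong approximation gives an element $s$ of it with $gs\in\Gamma$. Finally, translating $w$ by a vector of level one changes $q(w-v)$ by $1$.
\end{proof}

\begin{corollary}\label{Reduction}
If $\cS$ is tangential then $h\ge1$, and the converse holds when $P=1$. If $P>1$, then $\cS$ is not tangency-connected. If $P$ is even and $\cS$ is tangential, then $h^2\ge2$.
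\end{corollary}

\begin{proof}
The map $z\mapsto-z^{-1}$ sends the plane of level one to a sphere of diameter $1/h$ tangent to $S_j$. If $h<1$, this sphere crosses a plane of level $\pm1$. If $P=1$, then $q(w-w')\in\ZZ$ for all $w,w'\in\Gamma v$, which gives the converse.

The class $\pm w\in A$ is constant along chains of tangencies. So for $p\mid P$ it is enough to find $u$ with $a_u\ne\pm v$ in $A$.

If $p$ is odd, then $H^-$ generates the unramified quadratic extension of $\QQ_p$. For $u$ in this extension we have $v_u=\zeta v$ with $\zeta=u/\overline u$, so that
\begin{equation}\label{torus}
q(v_u\mp v)=\alpha\,(2\mp\tr\zeta).
\end{equation}
Here $\alpha$ has valuation $-1$, and $\zeta$ runs over all $p+1$ residues of norm one. Any $\zeta\not\equiv\pm1$ will do.

If $p=2$, write $u=u_0+u_1$ with $u_0\in\QQ_2R$ and $u_1\perp R$. Then $vu^\ddagger=(\overline u+2u_1)v$, so $q(v_u-v)=4\alpha\,q(u_1)/q(u)$. The projection of $\OO_2$ to $R^\perp$ is a free $R_2$-module with Gram determinant $d^2/D$, so a generator $u_1$ has norm $d/D$ up to a unit. Lift it to a unit $u$, adding $1$ if necessary. Then $q(v_u-v)$ has the valuation of $d/N$, which is $-1$. As $4\alpha=D/N\in\ZZ_2$, the same holds for $q(v_u+v)=4\alpha-q(v_u-v)$. Moreover, Lemma \ref{Action} gives $w\in\Gamma v$ with $q(w-v)=1/2$, and this sphere crosses $S_j$ if $h^2<2$.
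\end{proof}

\section{Ghost Spheres:}

A \emph{ghost sphere} is a sphere disjoint from every sphere of $\cS$. Since $\cS$ is dense, a ghost sphere disconnects it. In this section $N$ is square-free and $h\ge1$.

\begin{definition}
A pair of integers $(T,\Delta)$ is \emph{admissible} if $\Delta\equiv0,3\bmod4$, $T\equiv D\Delta\bmod 2$ and $D\Delta>T^2$. A \emph{splitting} of it consists of admissible pairs $(T_0,\Delta_0),(T_1,\Delta_1)$ such that $T_0+T_1=T$, $\Delta_0+\Delta_1\equiv\Delta\bmod2$, and
\[
\sqrt{D\Delta_0-T_0^2}+\sqrt{D\Delta_1-T_1^2}\le\sqrt{D\Delta-T^2}.
\]
\end{definition}

We apply this to the pair $(T,\Delta)$ of $\tau$, and to the pair $(T',\Delta')=(T-D,\Delta+D-2T)$ of $\tau-\omega$.

\begin{lemma}\label{Ghost}
If $1<h\le15/14$, or if $(T,\Delta)$ or $(T',\Delta')$ has a splitting, then there is a ghost sphere.
\end{lemma}

\begin{proof}
Suppose that $F(z)=q(z)-(\xi,z)+l$ is integral on $\Lambda$, positive on every plane of integer level, and negative somewhere. Then $w=(1,l,\xi)\in L^*$ is a sphere missing all those planes. So every number in $(w,v)+\ZZ$ exceeds $2\sqrt{q(w)\alpha}$ in absolute value. As $\Gamma v\subset v+L$, the sphere $w$ is a ghost.

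First take $\xi=kv$. Then $F$ is negative somewhere if $h^2<k^2/4l$, and its minimum at level $n$ is $n^2h^2-kn+l$. For integers $n$, the products
\[
(n-1)(n-2),\qquad (n-4)(9n-28),\qquad (n-7)(8n-49)
\]
are non-negative. Hence $(k,l)=(3,2),(8,14),(15,49)$ give ghosts for $h^2$ in $(1,\frac98)$, $(\frac98,\frac87)$, $(\frac87,\frac{225}{196})$ respectively. The three right endpoints do not occur, because $N$ is square-free.

Now take a splitting of $(T,\Delta)$; the case of $(T',\Delta')$ is the same. Put $4N_k=D\Delta_k-T_k^2$. The $N_k$ are positive integers and $N$ is square-free, so $\sqrt{N_0}+\sqrt{N_1}<\sqrt N$ strictly. Write $z=(z',z_3)$, with $z'\in S_j$ and $z_3$ the height. The vector $\beta=\Delta_0/2+T_0i/2D$ lies in $R^*$, and modulo $\ZZ$ we have $q(\beta)\equiv-N_0/D$ and $q(\tau'-\beta)\equiv-N_1/D$.

Let $g$ be the monic quadratic with $g(0)=N_0/D$ and $g(h)=N_1/D$. Since $\sqrt{g(0)}+\sqrt{g(h)}<h$, it has two roots in $(0,h)$. The function $F(z)=q(z'-\beta)+g(z_3)$ is integral on $R$ and at $\tau$, hence on $\Lambda$, and it has the required signs.
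\end{proof}

To find splittings, we define the \emph{defect} $\df(\Delta)$ as the least non-negative value of $\Delta-\sigma$. Here $\sigma=(\sqrt{\Delta_0}+\sqrt{\Delta_1})^2$, the $\Delta_k\equiv0,3\bmod4$ are positive, and $\Delta_0+\Delta_1\equiv\Delta\bmod2$.

\begin{lemma}\label{Defect}
An admissible pair $(T,\Delta)$ has a splitting if $\df(\Delta)<\Delta-(|T|+2)^2/D$. For $\Delta\ge12$ the following bounds hold.
\begin{enumerate}
\item If $\Delta$ is even, then $\df(\Delta)<1$. If also $\Delta\ge28$, then $\df(\Delta)<1/2$.
\item If $\Delta\equiv7\bmod8$, then $\df(\Delta)<1.42$. Also $\df(15)<1.08$.
\item If $\Delta\equiv3\bmod8$ and $\Delta\ge179$, then $\df(\Delta)<5/2$.
\item If $\Delta\equiv3\bmod8$ and $\Delta\le171$, then $\df(\Delta)<1$, except that for $\Delta=19,43,67,163$ the bounds are $5.08,\ 2.565,\ 2.1,\ 1.11$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis says that $\sqrt{D\Delta_0}+\sqrt{D\Delta_1}>|T|+2$. So the conditions $T_0^2<D\Delta_0$ and $(T-T_0)^2<D\Delta_1$ define an interval of length greater than $2$, which contains an integer $T_0$ of the correct parity. The triangle inequality for the vectors $\bigl(T_k,\sqrt{D\Delta_k-T_k^2}\bigr)$, together with $\sigma\le\Delta$, shows that we have a splitting.

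With $s=\Delta_0+\Delta_1$ and $k=|\Delta_0-\Delta_1|$, we have $\sigma+k^2/\sigma=2s$. For (1), take $2s=\Delta$ and $k\in\{0,4\}$. For (2), take $2s=\Delta-1$ and $k\in\{1,3\}$.

For (3), take $2s=\Delta+3$. The possible $k$ run through two odd classes modulo $8$, so we can arrange $\sqrt{3\Delta}\le k<\sqrt{3\Delta}+6$. Then $x=\Delta-\sigma$ is the smaller root of $(\Delta-x)(3+x)=k^2$, which gives $0\le x<5/2$.

For (4), use the following $(\Delta_0,\Delta_1)$ for $\Delta=19,27,\dots,171$ in turn:
\begin{gather*}
(3,4),\ (3,12),\ (4,15),\ (4,19),\ (7,20),\ (8,23),\ (3,40),\ (12,27),\ (8,39),\ (15,32),\\
(11,44),\ (12,47),\ (20,39),\ (15,52),\ (23,44),\ (24,47),\ (27,48),\ (28,51),\ (4,115),\ (19,76).\qedhere
\end{gather*}
\end{proof}

\begin{theorem}\label{NoGhost}
If there is no ghost sphere, then $(N,D,T)$ is listed in Theorem \ref{Main} or is one of $(21,12,0)$, $(69,60,12)$.
\end{theorem}

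\begin{proof}
Suppose first that $h=1$. Then $D=N$ is odd and $(T,\Delta)=(0,4)$. The pairs $(\pm T_0,3)$ give a splitting if $T_0$ is odd and $2D\le T_0^2<3D$. For $D\ge40$ such a $T_0$ exists, since $\sqrt{3D}-\sqrt{2D}>2$. For $D=11,19,23,31,35,39$, take $T_0=5,7,7,9,9,9$. This leaves $D=3,7,15$. From now on $h>15/14$, so that $\Delta\ge7$.

\emph{Step 1: $\Delta\in\{7,8,11,19\}$.} Since $T\le D/2$, the number $\delta=\Delta-(T+2)^2/D$ satisfies
\[
\delta>\tfrac{127}{49}-\tfrac4D,\qquad \delta\ge\Delta-\tfrac D4-2-\tfrac4D .
\]
The first bound gives $\delta>1.25$, which excludes $\Delta=12,15,16$. For $\Delta\ge20$ we get $\delta>5/2$, from the first bound if $D\ge44$ and from the second otherwise. For $\Delta=43$, dividing the cases at $D=150$ gives $\delta>2.565$. Lemma \ref{Defect} now excludes all $\Delta\ge20$.

\emph{Step 2: if $\Delta'$ is odd, then $D\le166$.} Put $\theta=T/\sqrt D$. Then $\theta^2+4h^2=\Delta$, so $0\le\theta<\theta_0=\sqrt{\Delta-225/49}$. We look for a splitting of $(T,\Delta)$ with
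\[
T_0=\tfrac D2+y\sqrt D,\qquad \Delta_0=\rho_0+T_0-\tfrac D4,\qquad \Delta_1=\rho_1-T_1-\tfrac D4,
\]
where $(\rho_0,\rho_1)$ is taken from the following table. The congruences are modulo $8$.
\[
\renewcommand\arraystretch{1.2}
\begin{array}{l|cc|cc}
&\Delta'\equiv7&\ell&\Delta'\equiv3&\ell\\ \hline
\Delta=7&(1,2)&0.86&(1,4)&0.34\\
\Delta=8,\ D\equiv3&(\frac34,\frac{11}4)&0.67&(\frac34,\frac{19}4)&0.36\\
\Delta=8,\ D\equiv7&(\frac74,\frac74)&0.79&(\frac74,\frac{15}4)&0.37\text{ if }\theta\le1.4\\
\Delta=11&(2,3)&0.61&(1,6)&0.33\\
\Delta=19&(4,5)&0.44&(1,10)&0.36
\end{array}
\]
The congruences required of a splitting hold for all $T_0$ in some class modulo $4$. Indeed, if $\Delta$ is odd, then $D$ and $T$ are even. We choose $T_0$ even with $\Delta_0\equiv0,3\bmod4$, and then $\Delta_0+\Delta_1\equiv\rho_0+\rho_1+(\Delta'-\Delta)/2\equiv3\bmod4$. If $\Delta=8$, we choose $T_0$ even with $4\mid\Delta_0$, and then $\Delta_1-\Delta_0=\rho_1-\rho_0-T\equiv0\bmod4$.

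The remaining condition is
\begin{equation}\label{discs}
\sqrt{\rho_0-y^2}+\sqrt{\rho_1-(\theta-y)^2}\le2h,
\end{equation}
with both radicands positive. We claim that it holds on an interval of length greater than $\ell$. If $\sqrt{\rho_0}+\sqrt{\rho_1}\le\sqrt\Delta$, it holds wherever the radicands are positive, and the claim is immediate. Otherwise it holds on the interval
\[
\max\bigl(-\sqrt{\rho_0},\ \theta-\sqrt{\rho_1}\bigr)<y\le\frac{a\theta-b\sqrt{\Delta-\theta^2}}{\Delta},
\qquad a=\frac{\Delta+\rho_0-\rho_1}2,\quad b=\sqrt{\Delta\rho_0-a^2}.
\]
The right endpoint is the abscissa of the left intersection point of the circles of squared radii $\rho_0,\rho_1$ about $(0,0)$ and $(\theta,2h)$. Its derivative in $\theta$ lies in $(0,1)$. So the length of the interval first increases and then decreases, and evaluating it at the two extreme values of $\theta$ proves the claim.

For the omitted range $1.4\le\theta<\theta_0$, take instead $(\Delta_0,\Delta_1)=(\rho_0,\rho_1)=(3,11)$ and $T_0=y\sqrt D$ odd. The same formula gives an interval of length greater than $0.155$. The allowed $T_0$ are now twice as dense, and we put $\ell=0.31$.

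As there is no splitting, we have $\ell\sqrt D\le4$ in every case. In particular $D\le166$.

\emph{Step 3: $\Delta'\in\{7,8,11,19,43,67\}$.} The number
\[
\delta'=\Delta'-(|T'|+2)^2/D=\Delta-4-(T-2)^2/D
\]
is concave in $\theta$, so
\[
\delta'\ge\min\left(\tfrac53,\ \tfrac{29}{49}+\tfrac{4\theta_0}{\sqrt D}-\tfrac4D\right).
\]
The last expression decreases with $D$. It always exceeds $1/2$, and it exceeds $1$ if $D\le166$. Since $D<4\Delta'$, Lemma \ref{Defect} excludes all even $\Delta'\ge12$.

If $\Delta'\equiv7\bmod8$, then $\sqrt D\le4/\ell$ gives $\delta'\ge5/3$, so $\Delta'=7$. If $\Delta'\equiv3\bmod8$, then $\Delta'\le\Delta+16/\ell^2<175$ and $\delta'>1$. This leaves $\Delta'=11,19,43,67,163$. In the last case $144\le D\le166$ and $T\le11$, so $\delta'>2$, and it too is excluded.

\emph{Step 4.} For each remaining $\Delta\le\Delta'$, we run through the finitely many $T\ge0$ for which $D=\Delta'-\Delta+2T$ and $N=(D\Delta-T^2)/4$ satisfy \eqref{triple} and $h>15/14$. We discard those with $N$ not square-free, and those with $\Delta'\ge19$ for which $\delta'$ exceeds the bound in Lemma \ref{Defect}(4). What remains are the triples in the statement and twelve others. Those twelve have the following splittings.
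\[
\begin{array}{l|l}
(N,D,T)&(T_0,\Delta_0),(T_1,\Delta_1)\\ \hline
(22,11,0)&(5,3),(-5,3)\\
(29,15,2)&(5,3),(-3,3)\\
(34,19,4)&(7,3),(-3,3)\\
(31,20,4)&(8,4),(-4,3)\\
(38,27,8)&(13,7),(-5,3)\\
(78,52,26)&(12,3),(14,4)
\end{array}
\qquad
\begin{array}{l|l}
(N,D,T)&(T_0,\Delta_0),(T_1,\Delta_1)\\ \hline
(73,56,10)&(24,11),(-14,4)\\
(82,59,12)&(13,3),(-1,3)\\
(77,63,14)&(25,11),(-11,3)\\
(111,84,12)&(18,4),(-6,3)\\
(105,88,14)&(30,12),(-16,3)\\
(118,91,16)&(38,16),(-22,8)
\end{array}
\]
This completes the proof.
\end{proof}

\section{Covers of $\RR^3$:}

In this section and the next, $(N,D)$ is one of the $28$ pairs in Theorem \ref{NoGhost}. Let $\cV\supset\cS$ be the collection of spheres given by the vectors of norm $\alpha$ in $v+L$ that are primitive in $L^*$. It is tangential. Let $\cC$ be the tangency component of $S_j$ in $\cV$. We write $e\in\cC$ if the cusp $e$ lies on a sphere of $\cC$.

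Let $w\in\cV$ pass through $e$. In the view from $e$ we have $w=(0,\kappa',\xi)$, with $(\xi,\Lambda_e)=n\ZZ$ for some $n\geq1$. The binary lattice $R_e=\Lambda_e\cap\xi^\perp$ has discriminant $-D/n^2$, so $n\le2$. The spheres of $\cV$ through $e$ are the primitive vectors in $w+\ZZ e$, and these are $w+n\ZZ e$.

If $n=1$, they are the lattice planes parallel to $R_e$, and we call $e$ \emph{ordinary}. If $n=2$, they are the planes midway between those lattice planes, and we call $e$ \emph{singular}. Thus $e$ is singular if and only if $w+e\in2L^*$. In both cases the translations by $\Lambda_e$ permute these spheres transitively, so $\cC\subset\cS$ by Lemma \ref{Action}.

\begin{lemma}\label{Shapes}
If $(N,D)$ is listed in Theorem \ref{Main} and $e\in\cC$, then $(\Lambda_e,R_e)$ has one of the following shapes.
\begin{enumerate}
\item[(a)] It is the pair $(\Lambda,R)$ of a listed order $\OO(N,D,T)$.
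\item[(b)] The cusp is singular, and it is the pair $(\Lambda,R)$ with invariants $(N,D/4)$. Here $N=15,17,19,33$, and $(\Delta,\Delta')=(20,23),(23,24),(19,23),(19,24)$ respectively.
\item[(c)] $N=37$, and $\Lambda_e$ has a basis $b_1,b_2,b_3$ in which $q=2x^2+2y^2+3z^2-xy-2xz$. The vector $b_0=-b_1-b_2-b_3$ lies in $R_e$.
\item[(d)] $N=70$, $q=2x^2+7y^2+5z^2$, $\Lambda_e=\ZZ^3+\ZZ(0,\frac12,\frac12)$, and $R_e$ is given by $z=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $e$ is ordinary, then $L\cap w^\perp$ is the sum of $R_e$ and a hyperbolic plane. As $w\in\pm\Gamma v$, the lattices $R_e$ and $R$ have the same discriminant form, and so the same genus. If $R_e\cong R$ we are in case (a), because the listed $T$ are the only solutions of \eqref{triple}.

The principal genus contains another lattice only for $D=23,31,56$, where it is $2x^2+xy+3y^2$, $2x^2+xy+4y^2$ and $2x^2+7y^2$ respectively. The lattice $\Lambda_e$ is determined by the projection $t\in R_e^*/R_e$ of a vector of level one. The condition $q(t)\equiv-h^2\bmod\ZZ$ determines $t$ up to sign. This gives (c), with $R_e=\langle b_2,b_0\rangle$ or $\langle b_1,b_0\rangle$, and (d).

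If $e$ is singular, then $R_e$ has discriminant $-3$, $-4$ or $-7$, and \eqref{triple} gives (b). For $N=19$ its two solutions differ by a quarter turn.
\end{proof}

A \emph{root} is a vector $r\in L$ with $q(r)=1$. The reflection $s_r(w)=w-(w,r)r$ preserves $\cV$.

\begin{lemma}\label{Half}
In the situation of Lemma \ref{Shapes}, every point of $\frac12\Lambda_e$ belongs to $\cC$.
\end{lemma}

\begin{proof}
If $e$ is ordinary, then clearly $\Lambda_e\subset\cC$. If $r$ is a root and $|(r,f)|=1$, then $m(f,s_rf)=1$. So for ordinary $f$ we have the implication
\begin{equation}\label{rule}
f\in\cC,\quad |(r,f)|=1\quad\Longrightarrow\quad s_r\cC=\cC .
\end{equation}

Suppose that $e$ is singular. By (b), a lattice plane adjacent to $R_e$ contains a vector $\mu$ of norm $6$. Then $f=\mu/2$ belongs to $\cC$. It is ordinary: otherwise $e-f\in2L^*$, so $\mu\in2\Lambda_e^*$, which would make $N$ even. The unit sphere about $0$ is a root $r$, and $|(r,f)|=1$ by \eqref{dist}. Hence $0=s_re\in\cC$. So $\Lambda_e\subset\cC$ for every $e\in\cC$, and \eqref{rule} holds for all $f$.

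Now let $\lambda\in\Lambda_e$. If $q(\lambda)\in\{1,2\}$, then $m(0,\lambda/2)=1$, so $\lambda/2\in\cC$. If $q(\lambda)$ is odd, the sphere of radius $1/2$ about $\lambda/2$ is a root, and its reflection sends $e$ to $\lambda/2$. By \eqref{dist} and \eqref{rule}, it is then enough to find $f\in\cC$ with
\begin{equation}\label{witness}
|f-\lambda/2|^2=\frac14+\frac1{2m(e,f)}.
\end{equation}
For $q(\lambda)=3$, take $f=0$.

Every point of $\frac12\Lambda_e$ lies on a plane of $\cC$ or is a translate of some $\lambda/2$ with $q(\lambda)\in\{0,1,2,3,5\}$. The value $5$ is needed only in shapes (c) and (d), and in shape (a) with $\Delta'=19$. Up to symmetry there is one such class in each case, and \eqref{witness} is solved as follows.
\begin{itemize}
\item In shape (a) with $N=15,33,37$, there is a level-one vector $\mu$ with $q(\mu)=2$ and $(\lambda,\mu)$ odd. With $\lambda$ of level one, take $f=(\lambda-\mu)/2$. Here $m(e,f)=2$.
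\item In shape (c), take $\lambda=b_1-b_0$ and $f=-b_0/2$. Here $m(e,f)=2$.
\item For $N=46$ we have $q=x^2+10y^2+\frac{23}{20}z^2$ and $\Lambda_e=\ZZ^2+\ZZ(\frac12,\frac25,1)$. Take $\lambda/2=(\frac14,\frac7{10},\frac12)$ and $f=(\frac37,\frac57,0)$. Here $m(e,f)=7$.
\item For $N=70$, shape (a) is $q=x^2+14y^2+5z^2$ on $\ZZ^3+\ZZ(\frac12,\frac12,\frac12)$. Take $\lambda/2=(\frac14,\frac14,\frac14)$ in shape (a) and $\lambda/2=(\frac12,\frac14,\frac14)$ in shape (d). In both, take $f=(\frac13,\frac13,0)$. Here $m(e,f)=3$.\qedhere
\end{itemize}
\end{proof}

In the view from $e$, call the open ball of radius $m(e,f)^{-1/2}$ about a cusp $f\in\cC$ a \emph{good ball}.

\begin{lemma}\label{Cover}
In the situation of Lemma \ref{Shapes}, the good balls cover $\RR^3$.
\end{lemma}

\begin{proof}
\emph{Small $N$.} Suppose that a lattice plane is a quadratic order of discriminant $-E$, with $E\in\{3,4,7,8,11\}$. Its squared covering radius is $1-k/E$, where $k=3$ for $E=7$ and $k=2$ otherwise. The parallel lattice planes are $\sqrt{N/E}$ apart, and unit balls cover the open slab of half-width $\sqrt{k/E}$ about each. The good balls at points of $\frac12\Lambda_e$ have radius at least $1/2$, so they cover slabs half as wide about the middle planes. Everything is therefore covered if $N<9k$. This settles $N\le17$, and shape (a) for $N=19$.

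For the other cases we use a test. Take balls or discs with centers $X_k$ and squared radii $c_k$. If $z=\sum g_kX_k$ with $g_k\ge0$ and $\sum g_k=1$, then
\begin{equation}\label{form}
\sum_k g_k\bigl(c_k-|z-X_k|^2\bigr)=\sum_k c_kg_k^2+\sum_{k<l}\bigl(c_k+c_l-|X_k-X_l|^2\bigr)g_kg_l .
\end{equation}
So the simplex on the $X_k$ is covered if this form is positive for all such $g$. For a triangle we record the form by its coefficients of $[g_1^2,g_2^2,g_3^2;\,g_1g_2,g_1g_3,g_2g_3]$, up to positive rescaling of the form and of the variables. All forms displayed below are positive definite.

\emph{Shapes (a) and (b) with $19\le N\le37$.} Project along the real axis. A vector generating an order of discriminant $-E$ projects to one of squared length $E/4$, and we label it by $E$. The good balls cover a cylinder of squared radius $12/16$ about each lattice line. About the midpoint of a primitive edge labelled $E$ they cover a cylinder of squared radius $c/16$. Here $c=3,7,4$ according as $E\equiv3\bmod8$, $E\equiv7\bmod8$, or $E$ is even.

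Cut a fundamental parallelogram into eight triangles, each having as vertices a corner, the midpoint of a side, and the center. It is enough to test the triangles along the longer diagonal.
\[
\begin{array}{c|c|c|ll}
N&\text{sides}&\text{diagonals}&\text{forms}\\ \hline
22&8,11&19,19&[12,4,3;8,-4,-4]&[12,3,3;4,-4,-2]\\
30&11,11&20,24&[12,3,4;4,-8,-4]\\
33&7,19&24,28&[12,7,4;12,-12,-8]&[12,3,4;-4,-12,0]\\
37&8,19&23,31&[12,4,7;8,-12,-8]&[12,3,7;-4,-12,2]
\end{array}
\]
For $N=21$ the sides are $8,11$ and the diagonals are $15,23$. For $N=19$ in shape (b) they are $4,19$ and $23,23$. These two cases have the same radii as $N=37$ and no larger distances, so they are covered too.

\emph{Shape (c).} Space is tiled by the tetrahedra with vertices $0,\ b_k,\ b_k+b_l,\ -b_0$ for $(k,l)=(2,1),(1,2),(1,3)$, together with their negatives and translates. Bisect the last two at the midpoint $Z=(b_1-b_0)/2$ of the edge of norm $5$. Then bisect each piece containing the edge of norm $4$ at $-b_0/2$.

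Scale the diagonal coefficients of \eqref{form} to $1$. The negative coefficients are then $-1$ for lattice edges of norm $3$, $-1$ for the edge from $0$ to $Z$, and $-1/\sqrt2$ for the edge from $b_1+b_2$ to $-b_0/2$. In each of the eight tetrahedra these edges form a forest. A forest on four vertices is a Dynkin diagram, so the form is positive for $g\ge0$, $g\neq0$.

\emph{$N=70$.} In both shapes, symmetry reduces us to $0\le x\le\frac12$, with $(y,z)$ in the triangle with vertices $V_0=(0,0)$, $M=(\frac12,0)$, $V_1=(\frac12,\frac12)$. Put $Z=(\frac14,\frac14)$ and $Q=(\frac13,0)$. We use the balls at points of $\frac12\Lambda_e$, and the ball of squared radius $\frac13$ at $(\frac13,\frac13,0)$. Cut the triangle into $V_0ZQ$, $V_1ZQ$ and $V_1MQ$. The form of the first dominates that of the second.

In shape (a) the cylinders above suffice, along with one of squared radius $\frac29$ about $Q$. In shape (d) we use the discs cut out by planes of constant $x$. On each of $[0,\frac14]$ and $[\frac14,\frac12]$ we use one ball over each vertex. Then \eqref{form} is concave in $x$, so it is enough to test the endpoints.
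\[
\begin{array}{l|ll}
&V_1ZQ&V_1MQ\\ \hline
\text{(a)}&[12,3,32;-4,-32,0]&[12,4,32;-4,-32,4]\\
\text{(d)},\ x=0&[36,9,4;18,-12,0]&[36,9,4;0,-12,6]\\
\text{(d)},\ x=1/4&[63,9,23;18,-18,6]&[63,9,23;-18,-18,18]\\
\text{(d)},\ x=1/2&[18,9,10;0,-24,6]&[18,9,10;-18,-24,12]
\end{array}
\]

\emph{$N=46$.} We use the following good balls.
\[
\renewcommand\arraystretch{1.2}
\begin{array}{c|l}
m(e,f)&\text{centers}\\ \hline
1&V_0=(0,0,0),\ V_1=(\frac12,\frac25,1),\ V_2=(0,1,0)\\
2&M=(0,\frac12,0)\\
4&Y=(\frac14,\frac15,\frac12),\ Z=(\frac14,\frac7{10},\frac12)\\
7&Q=(\frac37,\frac27,0),\ Q'=(\frac37,\frac57,0)
\end{array}
\]
By symmetry we may assume that $0\le x\le\frac12$ and that $(y,z)$ lies in the projection of $V_0V_1V_2$. We slice as before, with one triangulation for $x\le\frac14$ and another for $x\ge\frac14$.
\[
\begin{array}{l|ll}
&x=0&x=1/4\\ \hline
V_0MY&[16,8,3;-16,8,-8]&[15,7,4;-18,8,-8]\\
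V_1MY&[12,8,3;0,4,-8]&[15,7,4;2,8,-8]\\
V_1MZ&[12,8,3;0,-4,0]&[15,7,4;2,0,0]\\
V_2MZ&[16,8,3;-16,0,0]&[15,7,4;-18,0,0]\\[6pt]
&x=1/4&x=1/2\\ \hline
V_0YQ&[15,4,87;8,26,0]&[12,3,108;4,8,-4]\\
V_1YQ&[15,4,87;8,-26,0]&[16,3,108;8,-16,-4]\\
V_1MQ&[15,7,87;2,-26,10]&[16,4,108;0,-16,-8]\\
V_1MZ&[15,7,4;2,0,0]&[16,4,3;0,0,-4]\\
MZQ'&[7,4,87;0,10,8]&[4,3,108;-4,-8,4]\\
V_2ZQ'&[15,4,87;0,26,8]&[12,3,108;-4,8,4]
\end{array}
\]
This exhausts the cases.
\end{proof}

\begin{corollary}\label{Sufficient}
If $(N,D)$ is listed in Theorem \ref{Main}, then every cusp belongs to $\cC$, and $\cS=\cC$.
\end{corollary}

\begin{proof}
Given a cusp $e'$, choose $e\in\cC$ minimizing $m(e,e')$. If $e'\ne e$, then in the view from $e$ it lies in the good ball of some $f\in\cC$. By \eqref{dist} we get $m(f,e')<m(e,e')$, a contradiction. Every sphere of $\cS$ contains a cusp, so it belongs to $\cC$.
\end{proof}

\section{Two Exceptional Orders:}

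Two pairs from Theorem \ref{NoGhost} remain. For each of them we show that $\cC$ is not dense, so that $\cC\neq\cS$.

\begin{lemma}\label{TwentyOne}
If $(N,D)=(21,12)$, then $\cS$ is not tangency-connected.
\end{lemma}

\begin{proof}
Here $q=x^2+3y^2+\frac74z^2$ and $\Lambda=\ZZ^2+\ZZ(\frac12,0,1)$. The cusps $B_0=(\frac12,\frac12,0)$ and $B_1=(0,\frac12,1)$ are singular. Let $\Sigma_k$ be the sphere of radius $1/\sqrt{28}$ in the slab $0\le z\le1$ tangent to the plane $z=k$ at $B_k$. In the view from $B_k$ the lattice is the orthogonal sum of the Eisenstein integers and a vector of norm $7$, and $\Sigma_k$ is an Eisenstein lattice plane adjacent to $z=k$.

Take the box $[0,\frac12]^2\times[0,1]$. Remove the unit balls about $(0,0,0)$ and $(\frac12,0,1)$, and the interiors of $\Sigma_0$ and $\Sigma_1$. What is left has non-empty interior near $(\frac14,\frac12,\frac12)$. The reflections in its ten walls preserve $L$ and $\cV$. Any two walls are disjoint, are tangent, or meet at an angle $\pi/2$, $\pi/3$ or $\pi/6$. By Poincar\'e's polyhedron theorem, no mirror of the group $G$ that they generate meets this interior.

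Let $f$ be a cusp in the plane $z=0$. Reflections move it into the base of the box. Unless it is then $B_0$, inversion in the unit sphere decreases $m(\infty,f)$. So the stabilizer of this plane in $G$ moves $f$ to $\infty$ or to $B_0$. All spheres of $\cV$ through either point are $G$-images of the planes $z=0$ and $z=1$. The same argument applies to the plane $z=1$. Hence the $G$-orbit of these two planes is closed under tangency in $\cV$. So $\cC$ consists of mirrors of $G$, and is not dense.
\end{proof}

\begin{lemma}\label{SixtyNine}
If $(N,D)=(69,60)$, then $\cS$ is not tangency-connected.
\end{lemma}

\begin{proof}
Here $h^2=23/20$. As in Lemma \ref{Shapes}, every ordinary cusp of $\cC$ has the shape of $\infty$. So $R=\ZZ[\sqrt{-15}]$, and a vector of level one projects to $\frac12+\frac15\sqrt{-15}$. For odd $a,b$, the cusps $f=(a+b\sqrt{-15})/2$ and $f=(a+b\sqrt{-15})/4$ satisfy $v+f\in2L^*$, so they are singular.

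Let $e_0=(1+\sqrt{-15})/2$. The plane of real part $\frac12$ is a root through $e_0$ orthogonal to $v$. So $R_{e_0}$ represents $1$, and is the quadratic order of discriminant $-15$. Let $\lambda\in R_{e_0}$ be primitive of norm $4$, and put $f_0=\lambda/2$ in the view from $e_0$. This cusp lies on a sphere of $\cV$, namely $w+f_0$, where $w\in v+L$ is the imprimitive vector of norm $\alpha$ describing the plane of $R_{e_0}$. We claim that $f_0\notin\cC$. Then $\cC$ lies on one side of that sphere, and the lemma follows.

Let $W$ be the group generated by the reflections in all roots. No mirror strictly separates $e_0$ from $f_0$. Indeed, suppose that $(r,e_0)=-a$ and $(r,f_0)=b$ with $a,b\ge1$. The projection of $r$ to the span of $e_0,f_0$ has norm $ab/2\le1$. If $ab=2$, then $r$ lies in this span and is not in $L$. If $a=b=1$, then $r$ is a unit sphere about some $\mu\in\Lambda_{e_0}$ with $q(2\mu-\lambda)=2$. But $\Lambda_{e_0}$ does not represent $2$.

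So $e_0$ and $f_0$ lie in one closed chamber of $W$. This chamber contains exactly one point of each $W$-orbit of cusps. A mirror that meets a sphere of $\cV$ is orthogonal to it, since their inner product is an integer of absolute value at most $1/h$. Hence, if two cusps share a sphere of $\cV$, so do their representatives in the chamber. To see this, move the first cusp into the chamber, and then reflect the second in walls that separate it from the chamber. Each such wall meets the common sphere, and so preserves it.

Suppose that $f_0\in\cC$. Then there is a sequence $e_0,e_1,\dots,e_n=f_0$ in the chamber in which consecutive cusps share a sphere. Take a shortest one, so that $e_{k-1}$ and $e_{k+1}$ lie on different planes in the view from $e_k$. Give ordinary cusps the weight $\mathrm{wt}=1$ and singular cusps the weight $9/4$. Let $B(e,f)$ be the set of points $x$ with $\mathrm{wt}(f)\,m(f,x)\le\mathrm{wt}(e)\,m(e,x)$. In the view from $e$, it is the closed ball about $f$ of squared radius $\mathrm{wt}(e)/(\mathrm{wt}(f)\,m(e,f))$.

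We check that $B(e_k,e_{k-1})$ and $B(e_k,e_{k+1})$ are disjoint. Neither center is $W$-equivalent to $e_k$, so neither is a lattice point or half of a vector of odd norm. If $e_k$ is singular, the planes are $2h$ apart and the squared radii are at most $9/8<h^2$. If $e_k$ is ordinary, the squared radius is at most $1/3$ when $m=3$, and at most $2/9$ otherwise. We have $\sqrt{1/3}+\sqrt{2/9}<h$. Also, two centers with $m=3$ on adjacent planes have real parts differing by at least $\frac12$, so their squared distance is at least $h^2+\frac14>\frac43$.

If $e_n\in B(e_k,e_{k+1})$, it follows that $e_n\notin B(e_k,e_{k-1})$, and so $e_n\in B(e_{k-1},e_k)$. By downward induction, $f_0\in B(e_0,e_1)$. This ball has radius less than $h$ and is centered on a plane of $\cV$. But $f_0$ is at distance at least $h$ from every such plane, a contradiction.
\end{proof}

\section{Classification of Tangency-Connected Collections:}

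\begin{proof}[Proof of Theorem \ref{Main}]
Integrality and density were shown in Section 4. If $\cS$ is tangential and tangency-connected, then $N$ is square-free and $h\ge1$ by Corollary \ref{Reduction}. Theorem \ref{NoGhost} and Lemmas \ref{TwentyOne} and \ref{SixtyNine} then place $(N,D,T)$ on the list. The converse follows from Corollaries \ref{Reduction} and \ref{Sufficient}.

A M\"obius transformation between two listed collections induces an isometry of the forms $q/\alpha$ that matches the sets $\pm\Gamma v$. Such a set spans $L+\ZZ v$, because its differences include $\infty$ and the cusps in $\Lambda$. The isotropic vectors of $L+\ZZ v$ span $L$. So the collection determines $(L,q/\alpha)$, and hence $\alpha$, $N$ and $D$. Finally, the two lattices with $(N,D)=(7,4)$ differ by a quarter turn about $v$, and $\cS=\cC$ depends only on $(L,v)$.
\end{proof}

\section{Connected Collections:}

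We return to arbitrary $P$, and write $X$ for the union of the spheres of $\cS$. For large $h$ we can do without ghost spheres.

\begin{lemma}\label{Sparse}
If $\cS$ is tangential and $h^2\ge5$, then $X$ is disconnected.
\end{lemma}

\begin{proof}
Let $\cC$ be any tangency component of $\cS$, and put $c=(\sqrt5-1)/2$, so that $h-c\ge1/c$. Points of tangency are cusps. In the view from a cusp $e\in\cC$, the spheres through $e$ are parallel planes at least $h$ apart.

We claim that every point $x$ of $\cC$ off these planes satisfies
\begin{equation}\label{branch}
|x-f|\le c/m(e,f)
\end{equation}
for some cusp $f$ on one of them. Take a shortest chain of tangent spheres $S_0,\dots,S_n$ with $e\in S_0$ and $x\in S_n$, and let $f=S_0\cap S_1$. By induction on $n$, in the view from $f$ the point $x$ is within $c$ of the plane $S_1$. It is therefore at least $1/c$ from $e\in S_0$. Changing the view by \eqref{dist} gives \eqref{branch}. In particular $\cC$ is not dense, so there is more than one component.

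Next, $\cC$ is closed in $X$. Suppose that a sphere $w\in\cS$ outside $\cC$ meets its closure. Choose $e\in\cC$ minimizing the positive integer $|(w,e)|$. In the view from $e$, the sphere $w$ has diameter at most $1/h$ and misses the planes. So it meets one of the balls \eqref{branch}. By \eqref{dist},
\[
|(w,f)|\le|(w,e)|\,c\,(c+1/h)<|(w,e)|,
\]
a contradiction.

Now fix $o\in\HH^4$ and use the chordal metric seen from $o$. Choose $e\in\cC$ minimizing $|(o,e)|$. In the upper half-space view from $e$, this means that $m(e,f)|o-f|^2\ge1$ for all other $f\in\cC$. So \eqref{branch} gives $|o-x|\ge(1-c)|o-f|$. The chordal distance from $x$ to $e$ is inversely proportional to $|o-x|$, and $e,f$ lie on a common sphere. Hence the diameter of $\cC$ is at most $2/(1-c)$ times that of its largest sphere. As $L^*$ is discrete, only finitely many components exceed any given diameter.

It follows that the union of the components meeting a closed subset of $X$ is closed. Collapsing each component to a point is therefore a closed map. Its image is a countable normal $T_1$ space with more than one point, which is disconnected by Urysohn's lemma.
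\end{proof}

\begin{proof}[Proof of Theorem \ref{Connected}]
Part (2) follows from Theorem \ref{NoGhost} and Corollary \ref{Sufficient}.

(1) By Lemma \ref{Sparse} we may assume that $1\le h^2<5$. It is enough to bound $N$: then $D\le N$ is bounded, there are finitely many $(\Lambda,R)$, and $\Lambda$ determines $\OO$.

Let $p\mid P$ be odd. For $p\nmid n$, the sum of $e^{2\pi\sqrt{-1}\,n\tr(\zeta)/p}$ over the residues $\zeta$ of norm one is the negative of a Kloosterman sum. So it has absolute value at most $2\sqrt p$ \cite{Weil}. By \eqref{torus}, the classes $q(a_u-v)$ become equidistributed modulo $\ZZ$ as $p\to\infty$, uniformly in $\OO$. For large $p$, Lemma \ref{Action} then gives $w\in\Gamma v$ with $0<q(w-v)<\frac15<4\alpha$, and this sphere crosses $S_j$. Hence $P$ is bounded.

Let $A'$ be the part of $A$ prime to $P$, so that $|A'|\to\infty$ as $N\to\infty$. It is generated by three elements. For $k\ne0$, the usual estimate for Gauss sums gives
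\begin{equation}\label{gauss}
\Bigl|\sum_{b\in A'}e^{2\pi\sqrt{-1}\,(kq(b)+l(v,b))}\Bigr|\le|k|^{3/2}|A'|^{1/2}.
\end{equation}
Since $4\alpha\le1$, a class $b\in A$ contains a ghost sphere if, for some $\epsilon>0$, we have $q(b)\in(0,\epsilon^2)+\ZZ$ and $(w,b)$ is at distance at least $\epsilon$ from $\ZZ$ for all $w\in\Gamma v$. We find such a $b$ when $N$ is large.

Suppose that $v$ has a non-zero component in $A'$. The function $\psi(y)=\cos^2 2\pi y-\cos2\pi y$ is non-positive for $|y|\le\frac14$, and $\psi((v,b))$ has mean at least $\frac12$ over $A'$. Multiply it by a smooth bump function of $q(b)$ supported in $(0,\frac1{16})$, and apply \eqref{gauss}. This gives the required $b\in A'$, with $\epsilon=\frac14$.

Suppose instead that this component is zero. Then $P>1$, since $\alpha\notin\ZZ$. If $P=2$ then $\alpha=\frac14$, contrary to Corollary \ref{Reduction}. So $P$ has an odd prime factor $p$, and $A_p$ is an anisotropic plane over $\mathbb F_p$. Choose a non-zero $b_p\in A_p$ orthogonal to a line on which $q$ does not take the value that it takes on the $p$-component of $v$. Then $(w,b_p)\notin\ZZ$ for all $w\in\Gamma v$. By \eqref{gauss}, some $b\in b_p+A'$ works, with $\epsilon=1/p$.

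(3) Here $D\in\{3,4,7,8,11\}$. By part (2) and Lemma \ref{Sparse}, we may assume that $P>1$ and $N<5D$. Lemma \ref{Disc} and Corollary \ref{Reduction} leave $(N,D)=(9,3),(12,4),(20,8),(28,8)$. In the last three cases, \eqref{triple} forces $\Delta=12,12,16$. Then $\ZZ[\tau]=\OO\cap\QQ(\tau)$ is not maximal at $2$, which is impossible when $2\mid P$.

The pair $(9,3)$ is the displayed order, with $i^2=j^2=-3$, $\Lambda=R\oplus\ZZ j$ and $v=j/6$. For $w,w'\in\Gamma v$ we have $q(w-w')\in\frac13\ZZ$, while $4\alpha=\frac13$. So $\cS$ is tangential. It is not tangency-connected, since $P=3$.

Let $K$ be the connected component of $X$ containing $S_j$. It is preserved by the upper and lower triangular unipotent matrices. We claim that $\frac12\Lambda\subset K$. This is clear at integer levels, and $j/2$ is the image of $-j$ under a lower triangular matrix. The other three classes are represented by points $\lambda/2$ with $q(\lambda)=4$. Such a point is fixed by the parabolic element
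\[
\begin{pmatrix}1&\lambda\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-\overline\lambda&1\end{pmatrix},
\]
so it lies in the closure of $K$.

It also lies on a translate of the sphere $w=(1,1,\frac12+\frac i6+\frac j2)$. This vector has norm $\alpha$ and agrees with $v$ in $A$ away from $3$. The classes $a_u$ of \eqref{torus} exhaust the four classes with these properties, so $w\in\Gamma v$ by Lemma \ref{Action}. Thus $\lambda/2\in X$, and hence $\lambda/2\in K$.

As $N<18$, the balls at points of $\frac12\Lambda$ cover $\RR^3$ by the first argument in Lemma \ref{Cover}. Since $R$ has class number one, every cusp in $K$ is the image of $\infty$ under an element of $\Gamma$, which then preserves $K$. The descent of Corollary \ref{Sufficient} shows that $K$ contains every cusp. So $K=X$.
\end{proof}

\end{document}
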